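\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\CV}{CV}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}

\title{Eventual stability of random compositions of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a number field and let $S$ be a finite set of more than $d^9$ polynomials over $K$, of degrees between $2$ and $d$, that generates a free and postcritically infinite semigroup under composition. We prove that for almost every sequence $(\theta_n)$ in $S$, the number of irreducible factors of $\theta_1\circ\dots\circ\theta_n-\alpha$ stays bounded, provided that $\alpha\in K$ satisfies a necessary non-periodicity condition. This is a random form of the eventual stability conjecture of Jones and Levy. It requires no assumption on the shape of the generators or on their reductions. We deduce that the number of irreducible factors has a limiting distribution on the semigroup, and that the irreducible elements either have positive density or are sparse by a power of the degree. We also disprove a conjecture of Hindes, Jacobs, Keller, Kim, Ye, and Zhou. The main tools are the recent zero-free half-plane for Dedekind zeta functions, Weil's bound, Siegel's theorem, and the equidistribution of small points.
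\end{abstract}

\maketitle

\section{Introduction}
How does a long composition of polynomials factor over a number field $K$? Let $S=\{f_1,\dots,f_r\}\subset K[x]$, where $d_i=\deg f_i\geq2$, and let $M_S$ be the semigroup that $S$ generates under composition. Hindes, Jacobs, Keller, Kim, Ye, and Zhou \cite[Question 1.2]{H} asked whether a positive proportion of $M_S$, ordered by degree, must be irreducible once $r\geq2$, the semigroup is free, and one generator is irreducible. They proved this over $\Q$ for generators $x^p+c_i$ with $p$ prime and $c_i\in\mathbb{Z}$, apart from one family when $p>3$. Their theorem was extended to composite exponents in \cite{BBHQS}, and to large exponents over number fields, under the $abc$ conjecture, in \cite{DH}, again with exceptional families. All of these results rest on a norm argument that turns a factorization into a perfect power in the critical orbit. That argument is not available for general polynomials.

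The underlying expectation is that new factors should stop appearing as a composition gets longer. Write $\Omega(F)$ for the number of irreducible factors of $F$ in $K[x]$, counted with multiplicity.

\begin{defn}
For a sequence $\gamma=(\theta_1,\theta_2,\dots)$ in $S$, put $\gamma_n=\theta_1\circ\dots\circ\theta_n$. We call $\gamma$ \emph{eventually stable} at $\alpha\in K$ if the nondecreasing sequence $\Omega(\gamma_n-\alpha)$ is bounded.
\end{defn}

For the iterates of a single map, Jones and Levy \cite{JL} conjectured eventual stability at every non-periodic point. Tucker and Zhu \cite{TZ} recently observed that this fails for $x^6$ at $\alpha=-1$, but the conjecture remains open for postcritically infinite maps. It is a standing hypothesis in finite index theorems for arboreal Galois groups, even in those that already assume the conjectures of Vojta \cite{BT}. The known cases concern maps of a special form or with special reduction at some prime; see \cite{DeMark,HJM,JL}. In this paper we prove eventual stability for almost all sequences of essentially arbitrary polynomials, provided that there are enough of them. We need some terminology.

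\begin{defn}
The semigroup $M_S$ is \emph{postcritically infinite} if its elements have infinitely many critical values altogether. A point $\alpha$ is \emph{recurrent} if its orbit $\{f(\alpha):f\in M_S\}$ is finite and each point of this orbit is sent to $\alpha$ by some element of $M_S$.
\end{defn}

The first property holds as soon as one element of $M_S$ has a critical point with infinite orbit. The second reduces to periodicity when $r=1$. Now choose the $\theta_n$ independently, with $\PP(\theta_n=f_i)=p_i>0$, and let
\[H=-\sum_i p_i\log p_i\qquad\text{and}\qquad\lambda=\sum_i p_i\log d_i\]
be the entropy and the mean logarithmic degree. Our main result is the following.

\begin{thm}\label{thm:main}
Suppose that $M_S$ is free on $S$ and postcritically infinite, and that $H>9\lambda$. Let $\alpha\in K$. Then there are constants $C,c>0$ for which the following statements hold.
\begin{enumerate}
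\item If $\alpha$ is not recurrent, then for all $n\geq1$,
\[\PP\big(\Omega(\gamma_{n+1}-\alpha)>\Omega(\gamma_n-\alpha)\big)\leq Ce^{-cn}.\]
Consequently almost every sequence $\gamma$ is eventually stable at $\alpha$, and for such $\gamma$ every root of $\gamma_n-\alpha$ has degree $\gg_\gamma\deg\gamma_n$ over $K$.
\item If $\alpha$ is recurrent, then with positive probability $\gamma$ is not eventually stable at $\alpha$.
\item In either case, the probability that $\gamma_n-\alpha$ is irreducible and $\gamma_{n+1}-\alpha$ is reducible is at most $Ce^{-cn}$.
\end{enumerate}
\end{thm}

\begin{rem}
For the uniform measure, $H>9\lambda$ holds when $r>d^9$, where $d=\max d_i$. This threshold does not depend on $K$ or on the heights of the generators. Freeness holds, for instance, whenever the averages of the roots of $f_1,\dots,f_r$ are distinct (Lemma \ref{lem:free}). The entropy condition is a limitation of our method: the theorem says nothing about small generating sets, and in particular nothing about a single map.
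\end{rem}

Ordering by degree, we obtain a description of the factorization statistics of the whole semigroup.

\begin{thm}\label{thm:degree}
Suppose that $M_S$ is free on $S$ and postcritically infinite. Define $\kappa$ by $\sum d_i^{-\kappa}=1$, so that $M_S(B)=\{f\in M_S:\deg f\leq B\}$ has $\asymp B^\kappa$ elements, and assume that $\kappa>9$. Then there is an $\eta>0$ for which the following statements hold as $B\to\infty$.
\begin{enumerate}
\item The proportion of irreducible polynomials in $M_S(B)$ tends to a limit $\delta_1$. If $\delta_1=0$, then $M_S(B)$ contains only $O(B^{\kappa-\eta})$ irreducible polynomials.
\item If $0$ is not recurrent, then for each $j\geq1$ the proportion of $f\in M_S(B)$ with $\Omega(f)=j$ tends to a limit $\delta_j$, and
\[\delta_1+\dots+\delta_J=1-O(J^{-\eta}).\]
\end{enumerate}
\end{thm}

This applies in particular to the semigroups of \cite{H}, with no integrality assumption.

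\begin{cor}\label{cor:uni}
Let $S=\{x^d+c_1,\dots,x^d+c_r\}$, where $c_1,\dots,c_r\in K$ are distinct and $r>d^9$. Assume that $0$ has infinite orbit under some generator, which is automatic if $K=\Q$. Then almost every sequence in $S$, for the uniform measure, is eventually stable at $0$, and both conclusions of Theorem \ref{thm:degree} hold.
\end{cor}

One cannot hope to prove that $\delta_1>0$ from the existence of one irreducible element, or even of infinitely many. The first example below disproves \cite[Conjecture 1.5]{H}, and both answer \cite[Question 1.2]{H} in the negative.

\begin{thm}\label{thm:examples}
Let $K=\Q$.
\begin{enumerate}
\item The free semigroup generated by $x^2+(9/40)^2$ and $x^2-(1519/3280)^2$ contains exactly one irreducible polynomial.
\item For each $r\geq2$ there are $r$ monic polynomials in $\mathbb{Z}[x]$ generating a free, postcritically infinite semigroup in which the number of irreducible polynomials of degree at most $B$ is $\asymp B^{\kappa'}$ with $0\leq\kappa'<\kappa$ if $r\geq3$, and $\asymp\log B$ if $r=2$. Moreover, $\kappa-\kappa'\to0$ as $r\to\infty$.
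\end{enumerate}
\end{thm}

Thus the second alternative in Theorem \ref{thm:degree}(1) does occur, and $\eta$ cannot be an absolute constant.

Our starting point is the method of Breuillard and Varj\'u \cite{BV} for polynomials with independent coefficients: the number of distinct irreducible factors is the average number of roots modulo primes. They assumed the Riemann hypothesis for Dedekind zeta functions. We use instead the zero-free half-planes that Cureton and Thorner \cite{CT} and Liu \cite{Liu} established for all number fields, following \cite{OpenAI}. The argument of \cite{BV} also needs a random walk modulo $\p$ to equidistribute, and we have no such statement for nonlinear maps. In its place, we cut a random word into an outer and an inner part, write the change in the number of roots as a bilinear sum, and apply the Cauchy--Schwarz inequality. The outer part is controlled by resultants, in the spirit of Gallagher's larger sieve \cite{Gallagher}, and the inner part by Weil's bound.

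The paper is organized as follows. Section 2 expresses the number of factors in terms of roots modulo primes. Section 3 shows that few words can carry one given point to another, which bounds the diagonal terms on both sides of the bilinear sum. Section 4 proves cancellation over finite fields. Section 5 combines these results to prove the theorems above.

\section{Roots modulo primes and irreducibility}
Until the end of Section 5.2, we fix $\alpha\in K$ and assume that $M_S$ is free on $S$ and postcritically infinite. We identify the elements of $M_S$ with words in $S$, write $uv$ for $u\circ v$, and allow the empty word. A \emph{prefix} of a word is an outer factor. The probability $\PP(w)$ of a word $w$ is the product of the probabilities of its letters. The letter $c$ denotes a positive constant that may change from line to line. We write $\CV(F)$ for the set of finite critical values of $F$, so that
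\begin{equation}\label{eq:cv}
\CV(uv)=\CV(u)\cup u(\CV(v)).
\end{equation}

By Capelli's lemma, $\Omega(\gamma_{n+1}-\alpha)>\Omega(\gamma_n-\alpha)$ if and only if $\theta_{n+1}-\beta$ is reducible over $K(\beta)$ for some root $\beta$ of $\gamma_n-\alpha$. We then say that $\gamma$ \emph{splits at level $n$}. This property persists when $K$ is enlarged. Since our goal is an upper bound for its probability, we assume from now through Proposition \ref{prop:main} that $K$ contains the critical points of all the generators.

Fix a finite set $T$ of places of $K$, containing the archimedean places and those of residue characteristic at most $d$, and let $\OO$ be the ring of $T$-integers. We take $T$ so large that $\OO$ contains $\alpha$ and the coefficients and critical points of the generators, and that their leading coefficients are units. By \eqref{eq:cv}, for any word $w$ we have $\CV(w)\subset\OO$, and this set reduces to the set of critical values of $w$ modulo each $\p\notin T$. If $h$ is the absolute logarithmic height, then
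\begin{equation}\label{eq:product}
\sum_{\p\notin T}\ord_\p(x)\log N\p\leq[K:\Q]\,h(x)\qquad(0\neq x\in\OO).
\end{equation}
Since $h(f_i(x))=d_ih(x)+O(1)$, we can also fix $h_0>h(\alpha)$ such that
\begin{equation}\label{eq:escape}
h(f(x))\geq h(x)+1\qquad\text{for all $f\in S$ and all $x\in\overline K$ with $h(x)\geq h_0$.}
\end{equation}
Hence, for every word $w$, the roots of $w-\alpha$ have height less than $h_0$. They are also integral over $\OO$.

The following lemma is the only place where non-recurrence is used.

\begin{lem}\label{lem:transient}
If $\alpha$ is not recurrent and $Z\subset\overline K$ is finite, then $\PP(\alpha\in\gamma_n(Z))\ll e^{-cn}$.
\end{lem}
\begin{proof}
For $z\in Z$, the point $\gamma_n(z)$ has the same law as $\theta_n\circ\dots\circ\theta_1(z)$, which is a Markov chain on $K(Z)$. By \eqref{eq:escape}, we may merge all points of height at least $h_0$ into one absorbing state. The resulting chain is finite by Northcott's theorem. Since $\alpha$ is not recurrent, it leads either to the absorbing state or to a point that does not lead back to $\alpha$. Thus $\alpha$ is a transient state of a finite chain, and the bound follows.
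\end{proof}

Our analytic input is the quasi-Riemann hypothesis for number fields.

\begin{thm}[Cureton--Thorner \cite{CT}, Liu \cite{Liu}]\label{thm:qrh}
There is an absolute constant $\sigma<1$ such that $\zeta_L(s)\neq0$ for every number field $L$ and all $s$ with $\mathrm{Re}(s)>\sigma$. One may take $\sigma=31/32$ by \cite[Theorem 1.1]{CT}, and $\sigma=7/8$ by the main theorem of \cite{Liu}.
\end{thm}

\begin{rem}
We fix any admissible $\sigma\geq3/4$, and prove our results with $1+1/(1-\sigma)$ in place of $9$. Thus the constant $9$ comes from \cite{Liu}. Using only \cite{CT} gives $33$, and the generalized Riemann hypothesis would give $5$.
\end{rem}

Fix a smooth function $\Phi\geq0$ supported in $[1/2,1]$ with integral $1$. For $X\geq2$ and a function $a$ on the primes of $K$, put
\[\langle a\rangle_X=\frac1X\sum_{\p\notin T}a(\p)\,\Phi(N\p/X)\log N\p.\]
Note that $\langle1\rangle_X\ll1$. For a word $w$, let $F_w\in\OO[x]$ be the monic squarefree polynomial with the same roots as $w-\alpha$, and let $\omega(w)=\Omega(F_w)$. Let $\rho_w(\p)$ be the number of distinct roots of $w-\alpha$, or equivalently of $F_w$, in the residue field $\F_\p$.

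\begin{prop}\label{prop:roots}
If $w$ is a word of degree $N\geq2$, then
\[\omega(w)=\langle\rho_w\rangle_X+O\big(X^{\sigma-1}N\log N+N^3/X\big).\]
\end{prop}
\begin{proof}
Let $L$ be a finite extension of $K$, with discriminant $d_L$. We apply the explicit formula to $\zeta_L$ with the weight $\Phi$; see \cite[\S\S5.3, 5.5]{IK}. The Mellin transform of $\Phi$ is entire and decays rapidly in vertical strips. The number of nontrivial zeros with imaginary part in $[t,t+1]$ is $O(\log|d_L|+[L:\Q]\log(|t|+2))$ by \cite[Lemma 5.4]{LO}. Theorem \ref{thm:qrh} therefore gives
\begin{equation}\label{eq:pit}
\sum_{\mathfrak P,\ j\geq1}\Phi(N\mathfrak P^j/X)\log N\mathfrak P=X+O\big(X^\sigma(\log|d_L|+[L:\Q])\big),
\end{equation}
where $\mathfrak P$ runs over the primes of $L$. (See \cite{FSW} for an unsmoothed version.) The terms with $j\geq2$, with $\mathfrak P$ of degree greater than one over $K$, or with $\mathfrak P$ above $T$ contribute $O([L:\Q]\sqrt X)$, so we may drop them.

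Now let $L=K(\beta)$, where $w(\beta)=\alpha$. We claim that $\log|d_L|\ll[L:\Q]\log N$. The field $L$ is reached from $K$ by at most $\log_2N$ extensions $L'\subseteq L''=L'(\beta')$, each of degree at most $d$ and with $h(\beta')<h_0$. Away from $T$, the different of $L''/L'$ divides the product of the differences between $\beta'$ and its other conjugates over $L'$, and this product has bounded height. At a prime $\mathfrak P$ above $T$ with relative ramification index $e\leq d$, the exponent of the different is at most $e-1+\ord_{\mathfrak P}(e)$. So the logarithm of the norm of the different is $O([L'':\Q])$. Each step thus raises the logarithmic root discriminant by $O(1)$, which proves the claim.

Finally, sum \eqref{eq:pit} over the $\omega(w)$ fields defined by the irreducible factors of $F_w$. If $\p\notin T$ does not divide the discriminant of $F_w$, then these fields have exactly $\rho_w(\p)$ primes of degree one above $\p$ in total. Otherwise both numbers are at most $N$. The discriminant has height $O(N^2)$, so by \eqref{eq:product} its prime divisors contribute $O(N^3/X)$ to the average.
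\end{proof}

\section{Collisions in orbits}
In this section we show that the number of typical words of length $k$ carrying one given point to another grows at an arbitrarily small exponential rate. We treat separately integral points of large height and preimages of $\alpha$.

Since $M_S$ is postcritically infinite, Northcott's theorem provides words with critical values of arbitrarily large height. By \eqref{eq:cv} and \eqref{eq:escape}, the cube of such a word has at least three critical values. Fix a word $g$ with $\#\CV(g)\geq3$. Let $\Lambda$ be the finite set of affine maps that permute the critical values of $g$ or permute its critical points. For affine maps $L$ and $L'$,
\begin{equation}\label{eq:lambda}
L\circ g=g\circ L'\quad\Longrightarrow\quad L,L'\in\Lambda.
\end{equation}

\subsection{Points of large height}
Our first lemma follows the classical approach to equations with separated variables; compare \cite{BiluTichy}. As usual, $g^2$ denotes $g\circ g$.

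\begin{lem}\label{lem:siegel}
Let $P$ and $P'$ be words of the same degree. For all but finitely many $t\in K$, the following holds. If $t=Pg^2(z)=P'g^2(z')$ with $z,z'\in\OO$, then there is an $L\in\Lambda$ such that $P=P'\circ L$ and $g^2(z')=L(g^2(z))$.
\end{lem}
\begin{proof}
By Siegel's theorem \cite[Theorem 7.3.9]{BG}, all but finitely many of the pairs $(z,z')$ lie on a geometrically irreducible component of the curve $Pg^2(x)=P'g^2(x')$ that has genus zero and at most two places at infinity. Fix such a component. Put $y=g(x)$ and $y'=g(x')$, regard $t=Pg^2(x)$ as a function, and consider the fields
\[E_2=\overline K(x,x')\ \supseteq\ E_1=\overline K(y,y')\ \supseteq\ E_0=\overline K(g(y),g(y')).\]
Each $E_i$ is the compositum of two extensions of $\overline K(t)$ that have equal degree and are totally ramified at $t=\infty$. By Abhyankar's lemma, the two displayed generators of $E_i$ have simple poles at every place of $E_i$ above $t=\infty$. They have no other poles.

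Suppose that $E_1$ has two places at infinity. Then so does $E_2$, and both normalized affine curves are isomorphic to $\mathbb G_m$. The map between them is a monomial, so in a suitable coordinate $\xi$ on the upper curve we have $y=a_1\xi^j+a_2\xi^{-j}+a_0$ with $a_1a_2\neq0$. This function has just two finite critical values, namely $a_0\pm2\sqrt{a_1a_2}$. But $y=g(x)$, and $x$ maps $\mathbb G_m$ onto the affine line, so every critical value of $g$ is a critical value of $y$. This contradicts the choice of $g$.

Therefore $E_1$ and $E_0$ each have one place at infinity, and their generators are functions of degree one with a common pole. Hence $y'=L'(y)$ and $g(y')=L(g(y))$ for some affine maps $L'$ and $L$. It follows that $g\circ L'=L\circ g$ and $P=P'\circ L$, and $L\in\Lambda$ by \eqref{eq:lambda}. Evaluating $g^2(x')=L(g^2(x))$ at $(z,z')$ completes the proof.
\end{proof}

\subsection{Preimages of the base point}
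Here we use the canonical heights that Kawaguchi \cite{Kawaguchi} attached to sequences of maps. The passage from common small points to an identity of polynomials is modeled on \cite{BD}. We need the following form of the equidistribution theorem; see \cite[Theorem 3.1]{Yuan} or \cite{FRL}. Suppose that $\OO_{\mathbb P^1}(1)$ carries a semipositive adelic metric over $K$ with arithmetic self-intersection zero. Then the Galois orbits of any sequence of distinct points whose heights tend to zero equidistribute, at each place, with respect to the curvature measure.

\begin{lem}\label{lem:equi}
Let $Q$ and $Q'$ be words of the same degree. Suppose that there are infinitely many $\beta\in\overline K$ such that
\[wgQ(\beta)=\alpha=w'gQ'(\beta)\]
for some words $w,w'$ depending on $\beta$. Then $Q'=L\circ Q$ for some $L\in\Lambda$.
\end{lem}
\begin{proof}
Take distinct such points $\beta_j$, with words $w_j$ and $w_j'$. The lengths of these words tend to infinity. After passing to a subsequence, we may assume that the words $w_jgQ$, read from the right, converge to an infinite word $\cdots\phi_3\phi_2\phi_1$, and likewise for $w_j'gQ'$. Put $u_i=\phi_i\circ\dots\circ\phi_1$. By Tate's telescoping argument, the limit
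\[G_v(x)=\lim_{i\to\infty}\frac{\log^+|u_i(x)|_v}{\deg u_i}\]
exists uniformly at every place $v$, and it equals $\log^+|x|_v$ for $v\notin T$. These functions define an adelic metric which is a uniform limit of normalized pullbacks of the standard metric. It is therefore semipositive with self-intersection zero, and its height satisfies
\[\hat h(x)=\frac{h(u_i(x))+O(1)}{\deg u_i}\]
uniformly in $x$ and $i$. For fixed $i$ and large $j$, some word sends $u_i(\beta_j)$ to $\alpha$, so $h(u_i(\beta_j))<h_0$. Thus $\hat h(\beta_j)\to0$.

Fix an archimedean place $v$, write $G=G_v$, and let $G'$ be the corresponding function for the second infinite word. By equidistribution, $G$ and $G'$ have the same Laplacian on $\mathbb C$. Their difference is bounded, so it is constant.

We have $(\deg Q)\,G=\widetilde G\circ Q$, where $\widetilde G$ is attached to the first infinite word with its final segment $Q$ removed. The function $\widetilde G(y)-\log|y|$ is bounded and harmonic near infinity, so it equals a constant plus $O(1/|y|)$. The same applies to $G'$ and $Q'$. Hence
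\[\log|Q'(x)/Q(x)|=\text{constant}+O(|x|^{-\deg Q})\qquad(x\to\infty).\]
This forces $Q'/Q=a+O(x^{-\deg Q})$ for some $a\neq0$. So $Q'-aQ$ is constant, and $Q'=L\circ Q$ with $L$ affine. The same reasoning applied to $gQ$ and $gQ'$ gives $gQ'=L_1\circ gQ$ with $L_1$ affine. Therefore $g\circ L=L_1\circ g$, and $L\in\Lambda$ by \eqref{eq:lambda}.
\end{proof}

\subsection{Main counting result}
The two lemmas concern words of bounded length. To apply them to a long word, we cut it at occurrences of $g^2$.

Let $0<\eps<1/6$. Choose an integer $R$ so large that a random word of length $R$ contains $g^2$ as a subword with probability at least $1-\eps/2$, and that
\begin{equation}\label{eq:R}
(R+1)\,(2R)^r\,\#\Lambda\,\deg(g^2)\leq e^{\eps R}.
\end{equation}
Divide a word $u$ of length $k$ into $\lfloor k/R\rfloor$ consecutive \emph{windows} of length $R$ and a remainder. Call $u$ \emph{typical} if at most $\eps k/R$ of its windows fail to contain $g^2$, and
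\[\PP(u)\leq e^{-(H-\eps)k},\qquad\deg u\leq e^{(\lambda+\eps)k}.\]
Let $\mathcal U_k$ be the set of typical words of length $k$. By Hoeffding's inequality,
\begin{equation}\label{eq:typical}
\PP(\gamma_k\notin\mathcal U_k)\ll e^{-ck}.
\end{equation}
From now on, $c$ and the constants implied by $\ll$ may depend on $\eps$, but the constants implied by $O(\eps)$ do not.

Consider the finitely many pairs of words of equal degree and of length less than $2R$. Choose $h_1\geq h_0$ larger than the height of every exceptional $t$ that Lemma \ref{lem:siegel} produces for these pairs. Choose a finite set $Z\subset\overline K$ that contains the critical values of the generators and, for each such pair with $Q'\notin\Lambda\circ Q$, the finitely many points $\beta$ in Lemma \ref{lem:equi}. Let $\mathcal V_k$ be the set of $u\in\mathcal U_k$ such that $\alpha\notin u_0(Z)$ for every prefix $u_0$ of $u$ of length at least $\eps k$.

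\begin{prop}\label{prop:count}
The following bounds hold uniformly in $z$, $t$, and $\beta$.
\begin{enumerate}
\item If $z\in\OO$ has $h(z)\geq h_1$ and $t\in K$, then
\[\PP\big(\gamma_k\in\mathcal U_k,\ \gamma_k(z)=t\big)\ll e^{-Hk+O(\eps)k}.\]
\item If $\beta\in\overline K$, then
\[\PP\big(\gamma_k\in\mathcal V_k,\ \gamma_k(\beta)=\alpha\big)\ll e^{-Hk+O(\eps)k}.\]
\end{enumerate}
\end{prop}
\begin{proof}
It is enough to show that the number of words in question is $\ll e^{O(\eps)k}$. Given $u\in\mathcal U_k$, select the first occurrence of $g^2$ in each window that has one, and write accordingly
\[u=P_0\,g^2P_1\,g^2\cdots g^2P_J,\qquad J\leq k/R.\]
Call $P_j$ \emph{short} if $0<j<J$ and the two neighboring copies of $g^2$ lie in consecutive windows, and \emph{long} otherwise. Short pieces have length less than $2R$. The long pieces have total length at most $3\eps k+3R$.

The \emph{shape} of $u$ consists of the positions of the selected copies of $g^2$, the long pieces themselves, and the degrees of the short pieces. The degree of a word depends only on how often each letter occurs. So the number of shapes is at most
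\[(R+1)^{k/R}\;r^{3\eps k+3R}\;(2R)^{rk/R}.\]
We fix a shape and count the words having it.

For (1), put $t_j=P_jg^2\cdots g^2P_J(z)$, so that $t_0=t$ and $t_j=P_jg^2(t_{j+1})$ for $j<J$. Each $t_j$ lies in $\OO$ and has height at least $h_1$, by \eqref{eq:escape}. We recover $u$ from left to right. Suppose that $t_j$ is known. If $P_j$ is short, then Lemma \ref{lem:siegel} leaves at most $\#\Lambda$ possibilities for the pair $(P_j,g^2(t_{j+1}))$. Here freeness ensures that the polynomial $P_j$ determines the word. If $P_j$ is long, then it is known, and there are at most $\deg P_j$ possibilities for $g^2(t_{j+1})$. In both cases there are then at most $\deg(g^2)$ possibilities for $t_{j+1}$. So the shape accounts for at most
\[(\#\Lambda\,\deg(g^2))^{k/R}\,d^{3\eps k+3R}\]
words, and (1) follows from \eqref{eq:R}.

For (2), we recover $u$ from right to left. Suppose that $P_{j+1},\dots,P_J$ are known. Then so is the point $\beta'=g^2P_{j+1}\cdots g^2P_J(\beta)$. The prefix of $u$ that ends with $P_j$ sends $\beta'$ to $\alpha$. If this prefix has length at least $\eps k$, then $\beta'\notin Z$. If moreover $P_j$ is short, then the prefix has the form $wgP_j$, and the definition of $Z$ leaves at most $\#\Lambda$ possibilities for $P_j$. The remaining short pieces lie within the first $\eps k$ letters. So the shape accounts for at most $(\#\Lambda)^{k/R}r^{\eps k}$ words, and (2) follows in the same way.
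\end{proof}

\section{Cancellation over finite fields}
We next study how appending a letter $\theta$ to a word changes the sizes of its fibers over a finite field. We will show that these changes are nearly orthogonal for different words, unless two critical values collide. The key is the following elementary fact, which lets us avoid Ritt's theory of decompositions.

\begin{lem}\label{lem:cv}
Let $F=P\circ Q=A\circ B$ be polynomials over an algebraically closed field whose characteristic does not divide $\deg F\geq1$. If $\deg A\geq\deg P$, then $\CV(P)\subseteq\CV(A)$.
\end{lem}
\begin{proof}
Let $z=P(x_0)$, where $x_0$ is a critical point of $P$. Then $Q-x_0$ divides both $F-z=A(B)-z$ and the derivative $F'=A'(B)B'$. If $z\notin\CV(A)$, then $A(B)-z$ and $A'(B)$ are coprime, so $Q-x_0$ divides $B'\neq0$. This gives $\deg Q<\deg B$, contrary to $\deg A\geq\deg P$.
\end{proof}

\begin{defn}
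Let $\psi$ be a word and let $\theta\in S$. The pair $(\psi,\theta)$ is \emph{good} if $\psi$ has a prefix $P$ with a critical value $z$ of height at least $h_1$, and $\theta$ occurs at least $\log_2\deg P$ times in $\psi$. For each good pair we fix such a $P$ and $z$.
\end{defn}

\begin{lem}\label{lem:good}
The pair $(\gamma_l,\theta_{l+1})$ is good with probability $1-O(e^{-cl})$.
\end{lem}
\begin{proof}
Fix a word $w_1$ with a critical value of height at least $h_1$, and let $p_*=\min p_i$. Outside an event of probability $O(e^{-cl})$, every letter occurs at least $p_*l/2$ times in $\gamma_l$, and $w_1$ occurs within the first $p_*l/(2\log_2d)$ letters. Take for $P$ the prefix that ends with this occurrence, and apply \eqref{eq:cv} and \eqref{eq:escape}.
\end{proof}

Fix a good pair $(\psi,\theta)$. For a word $u$, a prime $\p\notin T$, and $t\in\F_\p$, put
\[b_{u,\p}(t)=\#\{x\in\F_\p:u\psi\theta(x)=t\}-\#\{x\in\F_\p:u\psi(x)=t\}.\]
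In the next proof, the use of the inertia group at infinity to compare permutation representations goes back to Fried \cite{Fried}.

\begin{prop}\label{prop:weil}
Let $u$ and $u'$ be words such that $u\psi\theta$ and $u'\psi\theta$ have degree at most $U$, and let $q=N\p$. Then $\sum_tb_{u,\p}(t)b_{u',\p}(t)=O(Uq)$. If $u(z)$ is not congruent modulo $\p$ to any critical value of $u'\psi\theta$, then
\[\sum_{t\in\F_\p}b_{u,\p}(t)\,b_{u',\p}(t)=O(U^2\sqrt q).\]
The implied constants are absolute.
\end{prop}
\begin{proof}
We reduce everything modulo $\p$. The sum is a signed sum of the numbers of $\F_q$-points on four curves $A(x)=B(y)$, with $A\in\{u\psi\theta,u\psi\}$ and $B\in\{u'\psi\theta,u'\psi\}$. Each curve has at most $Uq$ points, which proves the first bound.

Now regard $t$ as a variable. Let $\Gamma$ be the absolute Galois group of $\overline\F_q(t)$. For a polynomial $A$, let $V_A$ be the complex permutation representation on the roots of $A(x)-t$. The geometric components of $A(x)=B(y)$ correspond to the $\Gamma$-orbits on pairs of roots. So the number of components defined over $\F_q$ is the trace of Frobenius on $(V_A\otimes V_B)^\Gamma$. By Weil's bound for possibly singular curves \cite{AP} and B\'ezout's theorem, the number of points is $q$ times this trace plus $O(U^2\sqrt q)$.

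Write $V_{u\psi\theta}=V_{u\psi}\oplus W_u$, and similarly for $u'$. Our sum is then
\[q\cdot\mathrm{tr}\big(\mathrm{Frob}\mid(W_u\otimes W_{u'})^\Gamma\big)+O(U^2\sqrt q).\]
These representations are self-dual, so the main term vanishes unless $W_u$ and $W_{u'}$ share an irreducible $\Gamma$-constituent. By hypothesis, $W_{u'}$ is unramified at $t=u(z)$. It therefore suffices to prove that \emph{every irreducible $\Gamma$-constituent of $W_u$ is ramified at $u(z)$}.

Suppose first that $u$ is empty, and let $\tau$ be a constituent of $W=V_{\psi\theta}/V_\psi$. The orbits of $\ker\tau$ on the roots of $\psi\theta(x)-t$ form a system of blocks for $\Gamma$. By L\"uroth's theorem and total ramification at infinity, this system comes from a decomposition $\psi\theta=A\circ B$ into polynomials over $\overline\F_q$. Then $V_A$ is the subspace of $V_{\psi\theta}$ fixed by $\ker\tau$. In particular, $V_A$ contains $\tau$, and $\ker\tau$ acts trivially on $V_A$. The latter implies that $\tau$ is ramified at every critical value of $A$.

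The characteristic exceeds $d$, so inertia at infinity acts on the roots of $\psi\theta(x)-t$ through a cycle of full length. Its eigenvalues on $V_{\psi\theta}$, $V_\psi$, and $V_A$ are the roots of unity of order dividing $\deg(\psi\theta)$, $\deg\psi$, and $\deg A$ respectively, each occurring once. An eigenvalue on $\tau$ thus has order dividing $\deg A$ but not $\deg\psi$. So there is a prime $\ell$ with $\ord_\ell(\deg A)>\ord_\ell(\deg\psi)$. Since $\deg A$ divides $\deg\psi\deg\theta$, the prime $\ell$ divides $\deg\theta$. Goodness now gives $\ord_\ell(\deg\psi)\geq\log_2\deg P$, and hence $\deg A>\deg P$. By Lemma \ref{lem:cv}, $z\in\CV(A)$. Thus $\tau$ is ramified at $z$.

For general $u$, choose $y$ with $u(y)=t$, and let $\Gamma_y\subseteq\Gamma$ be the absolute Galois group of $\overline\F_q(y)$. Then $W_u$ is induced from the representation $W$ of $\Gamma_y$, formed with $y$ in place of $t$. By Frobenius reciprocity, the restriction to $\Gamma_y$ of any constituent of $W_u$ contains a constituent of $W$. An inertia group of $\Gamma_y$ above $y=z$ acts nontrivially on it. This group is contained in an inertia group of $\Gamma$ above $t=u(z)$, which proves the claim.
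\end{proof}

\section{Eventual stability and proportions}
\subsection{Main result}
We can now bound the probability of a splitting.

\begin{prop}\label{prop:main}
Suppose that $H/\lambda>1+1/(1-\sigma)$. If $\eps$ is sufficiently small and $Z$ is the finite set chosen in Section 3.3, then
\[\PP\big(\gamma\text{ splits at level $n$, and $\alpha\notin\gamma_j(Z)$ for }\eps n/2\leq j\leq n\big)\ll e^{-cn}.\]
\end{prop}
\begin{proof}
Put $\kappa=H/\lambda$, and fix $\nu$ with $1/(1-\sigma)<\nu<\kappa-1$. Note that $\nu>4$, since $\sigma\geq3/4$. Let $Y=e^{\lambda n}$ and $X=Y^\nu$. Write
\[\gamma_{n+1}=v\,u\,\psi\,\theta,\]
where $\theta$ is a letter, $\psi$ has length $l=\lfloor\eps n\rfloor$, $u$ has length $k=\lfloor n/3\rfloor$, and $v$ has length $m=n-k-l\geq n/2$. These four pieces are independent. By \eqref{eq:typical} and Lemma \ref{lem:good}, we may assume that $u$ and $v$ are typical and that $(\psi,\theta)$ is good. On the event in question, we then have $v\in\mathcal V_m$.

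Fix a good pair $(\psi,\theta)$. All estimates below are uniform in this pair. Put
\[\Delta(v,u)=\omega(vu\psi\theta)-\omega(vu\psi)\geq0.\]
On our event, no root of $\gamma_n-\alpha$ is a critical value of $\theta$, so a splitting produces distinct factors and $\Delta(v,u)\geq1$. It therefore suffices to prove that
\[\Sigma=\sum_{v\in\mathcal V_m}\sum_{u\in\mathcal U_k}\PP(v)\PP(u)\Delta(v,u)\ll e^{-cn}.\]
For the words in this sum, $\deg v\leq D$ and $\deg(u\psi\theta)\leq U$, where $D\ll Y^{2/3+O(\eps)}$ and $U\ll Y^{1/3+O(\eps)}$.

For $t\in\F_\p$, define
\[a_\p(t)=\sum_{\substack{v\in\mathcal V_m\\ v(t)\equiv\alpha\bmod\p}}\PP(v)\qquad\text{and}\qquad b_\p(t)=\sum_{u\in\mathcal U_k}\PP(u)\,b_{u,\p}(t).\]
The difference $\rho_{vu\psi\theta}(\p)-\rho_{vu\psi}(\p)$ is the sum of $b_{u,\p}(t)$ over the roots $t\in\F_\p$ of $v-\alpha$. So Proposition \ref{prop:roots} gives
\begin{equation}\label{eq:bilinear}
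\Sigma=\Big\langle\sum_ta_\p(t)b_\p(t)\Big\rangle_X+O\Big(Y^{O(\eps)}\big(Y^{1-\nu(1-\sigma)}+Y^{3-\nu}\big)\Big).
\end{equation}
The error term is $O(e^{-cn})$ if $\eps$ is small. We estimate the two factors in the main term separately.

\medskip
\noindent\textbf{The outer factor.} Let $v,v'\in\mathcal V_m$, and let $E=\gcd(F_v,F_{v'})$. A common root of $F_v$ and $F_{v'}$ modulo $\p$ is a root of $E$ or a common root of $F_v/E$ and $F_{v'}/E$. The number of the latter is at most the corank modulo $\p$ of their Sylvester matrix. So the number of common roots is at most
\[\deg E+\ord_\p\Res(F_v/E,F_{v'}/E).\]
The resultant is a nonzero element of $\OO$. It is a product of at most $D^2$ differences of numbers of height less than $h_0$, so its height is $O(D^2)$. By \eqref{eq:product}, the second term has average $O(D^2/X)$.

For fixed $v$, we bound the expectation of $\deg E$ over $v'$ by applying Proposition \ref{prop:count}(2) to each of the at most $D$ roots of $v-\alpha$. This gives $\ll DY^{-2\kappa/3+O(\eps)}$. Altogether,
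\begin{equation}\label{eq:outer}
\Big\langle\sum_ta_\p(t)^2\Big\rangle_X\ll Y^{O(\eps)}\big(Y^{-2(\kappa-1)/3}+Y^{4/3-\nu}\big).
\end{equation}

\medskip
\noindent\textbf{The inner factor.} Expand $\sum_tb_\p(t)^2$ as a sum over pairs $u,u'\in\mathcal U_k$. By \eqref{eq:cv}, the set $\CV(u'\psi\theta)$ has $O(n)$ elements. By Proposition \ref{prop:count}(1), the pairs with $u(z)\in\CV(u'\psi\theta)$ therefore have total probability $\ll Y^{-\kappa/3+O(\eps)}$. For these pairs we use the bound $O(UX)$ of Proposition \ref{prop:weil}.

For any other pair, the product of $u(z)-z'$ over $z'\in\CV(u'\psi\theta)$ is a nonzero element of $\OO$. Its height is $O(nU)$, because $u(z)$ and $z'$ are images of critical values of generators under words of degree at most $U$. By \eqref{eq:product} and Proposition \ref{prop:weil}, the primes dividing this product contribute $O(nU^2)$ to the average, and the other primes contribute $O(U^2\sqrt X)$. Hence
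\begin{equation}\label{eq:inner}
\Big\langle\sum_tb_\p(t)^2\Big\rangle_X\ll Y^{O(\eps)}\big(Y^{\nu-(\kappa-1)/3}+Y^{2/3+\nu/2}\big).
\end{equation}

\medskip
Since $\kappa-1>\nu>4$, both exponents inside the parentheses in \eqref{eq:outer} are strictly less than $-2\nu/3$, and both in \eqref{eq:inner} are strictly less than $2\nu/3$. By the Cauchy--Schwarz inequality, the main term of \eqref{eq:bilinear} is $\ll Y^{-\delta+O(\eps)}$ for some $\delta>0$ independent of $\eps$. Taking $\eps$ small completes the proof.
\end{proof}

A splitting over the original field is also one over the enlarged field, so Proposition \ref{prop:main} holds for the original field. We now return to that field.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\sigma=7/8$. If $\alpha$ is not recurrent, then by Lemma \ref{lem:transient} the probability that $\alpha\in\gamma_j(Z)$ for some $j\geq\eps n/2$ is $O(e^{-cn})$. With Proposition \ref{prop:main}, this gives the bound in (1). By the Borel--Cantelli lemma, almost surely there is an $n_0$ such that $\gamma$ splits at no level $n\geq n_0$. Then $\Omega(\gamma_n-\alpha)$ is constant for $n\geq n_0$, and each irreducible factor has degree at least $\deg\gamma_n/\deg\gamma_{n_0}$.

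For (3), if $\gamma_n-\alpha$ is irreducible, then so is $\gamma_j-\alpha$ for all $j\leq n$. Its roots have degree at least $2^j$, so they avoid $Z$ when $j$ is large. Thus Proposition \ref{prop:main} applies directly.

For (2), let $\mathcal R\subset K$ be the orbit of the recurrent point $\alpha$. The Markov chain $z\mapsto\theta(z)$ on $\mathcal R$ is irreducible, so it has a stationary distribution $\pi$ with $\pi(\alpha)>0$. The events $\alpha\in\gamma_n(\mathcal R)$ decrease with $n$, and each has probability at least
\[\sum_{z\in\mathcal R}\pi(z)\,\PP(\gamma_n(z)=\alpha)=\pi(\alpha).\]
So with positive probability they all occur. In that case, for every $n$ there is a $z\in K$ such that $\beta=\theta_{n+1}(z)$ is a root of $\gamma_n-\alpha$. Since $\theta_{n+1}-\beta$ has the root $z\in K$, the sequence splits at every level.
\end{proof}

\subsection{Counting by degree}
To pass from lengths to degrees, we choose the probabilities so that $\PP(w)$ depends only on $\deg w$.

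\begin{proof}[Proof of Theorem \ref{thm:degree}]
Take $\alpha=0$ and $p_i=d_i^{-\kappa}$. Then $H=\kappa\lambda$ and $\PP(w)=(\deg w)^{-\kappa}$. Let $N(B)$ be the number of words of degree at most $B$, including the empty word. We have $N(B)=1+\sum_iN(B/d_i)$ for $B\geq1$. The renewal theorem \cite[\S XI.1]{Feller}, in both its arithmetic and non-arithmetic cases, gives
\[N(B)\asymp B^\kappa\qquad\text{and}\qquad N(B/d_i)/N(B)\to d_i^{-\kappa}.\]
Hence the proportion of elements of $M_S(B)$ with a given prefix $w$ tends to $\PP(w)$, and it is $O(\PP(w))$ uniformly in $w$ and $B$.

Sum the uniform bound over the prefixes at which irreducibility is first lost. By Theorem \ref{thm:main}(3), the proportion of elements of $M_S(B)$ that are reducible but have an irreducible prefix of length $n$ is $O(e^{-cn})$. Letting $B\to\infty$ and then $n\to\infty$, we see that the proportion of irreducible elements tends to
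\[\delta_1=\PP(\gamma_n\text{ is irreducible for all }n).\]
If $\delta_1=0$, then $\gamma_n$ is irreducible with probability $O(e^{-cn})$, again by Theorem \ref{thm:main}(3). Take $n=\lfloor\frac12\log_dB\rfloor$. There are $O(B^{\kappa/2})$ words of length less than $n$, and $O(B^\kappa e^{-cn})$ other irreducible elements of $M_S(B)$. This proves (1).

If $0$ is not recurrent, then Theorem \ref{thm:main}(1) shows in the same way that the proportion of elements with more factors than their prefix of length $n$ is $O(e^{-cn})$. So the proportion with $\Omega(f)=j$ tends to $\delta_j=\PP(\lim_n\Omega(\gamma_n)=j)$. Since $\Omega(\gamma_n)\leq d^n$, the limit exceeds $d^n$ with probability $O(e^{-cn})$. This proves (2).
\end{proof}

\subsection{Examples and counterexamples}
We end with the remaining statements from the introduction, starting with two simple tests for freeness. The second is known; compare the freeness lemma in \cite[\S3]{H}.

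\begin{lem}\label{lem:free}
The semigroup $M_S$ is free on $S$ in each of the following cases.
\begin{enumerate}
\item The averages of the roots of $f_1,\dots,f_r$, counted with multiplicity, are distinct.
\item $S=\{x^d+c_1,\dots,x^d+c_r\}$ with distinct $c_i$.
\end{enumerate}
\end{lem}
\begin{proof}
Nonconstant polynomials can be cancelled on the right. So it suffices to show that a nonempty word $w$, viewed as a polynomial, determines its innermost letter $f$. In case (1), the roots of $w$ form a union of fibers of $f$, and each fiber has the same average as the roots of $f$. In case (2), if $f=x^d+c_i$ and $N=\deg w$, then the coefficient of $x^{N-d}$ in $w$ is $Nc_i/d$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:uni}]
The semigroup is free by Lemma \ref{lem:free}. The hypothesis on the orbit of $0$ shows both that $M_S$ is postcritically infinite and that $0$ is not recurrent. So Theorems \ref{thm:main} and \ref{thm:degree} apply. If $c_i\in\Q$ and $0$ has finite orbit under $x^d+c_i$, then $c_i$ is an integer with $|c_i|\leq2$. This allows at most five values of $c_i$, so the hypothesis is automatic over $\Q$.
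\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
For (1), let $\phi_1=x^2+(9/40)^2$ and $\phi_2=x^2-(1519/3280)^2$. The semigroup is free by Lemma \ref{lem:free}. The polynomial $\phi_2$ is reducible, and $\phi_1$ is irreducible with root $\beta=9i/40$. In $\Q(\beta)=\Q(i)$ we have
\[\beta-\Big(\frac9{40}\Big)^2=\Big(\frac{12+15i}{40}\Big)^2\qquad\text{and}\qquad\beta+\Big(\frac{1519}{3280}\Big)^2=\Big(\frac{41}{80}+\frac{9i}{41}\Big)^2.\]
By Capelli's lemma, $\phi_1\circ\phi_1$ and $\phi_1\circ\phi_2$ are reducible. Every element other than $\phi_1$ therefore has a reducible prefix, and so is reducible.

For (2), let
\[S_0=\{x^2\}\cup\{x(x+4j)^2:1\leq j\leq r-1\}\qquad\text{and}\qquad S=\{f(x+4)-4:f\in S_0\}.\]
The elements of $M_S$ are the polynomials $w(x+4)-4$ with $w\in M_{S_0}$. The averages of the roots of the elements of $S_0$ are $0$ and $-8j/3$, so both semigroups are free. They are postcritically infinite, because the critical value $-256/27$ of $x(x+4)^2$ has infinite orbit under $x^2$.

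Every element of $S_0$ sends squares in $\mathbb Z[x]$ to squares. So if $w$ contains the letter $x^2$, then $w$ is a square and $w-4$ is reducible. If $w$ does not contain this letter, then its degree $N$ is a power of $3$, and we have $w(0)=0$ and $w\equiv x^N\pmod4$. The $2$-adic Newton polygon of $w-4$ is then a single segment of slope $-2/N$ with $N$ odd, so $w-4$ is irreducible.

Thus the irreducible elements of $M_S$ correspond exactly to the words in the $r-1$ cubics. The number of these of degree at most $B$ is $\asymp\log B$ if $r=2$, and $\asymp B^{\kappa'}$ with $\kappa'=\log_3(r-1)$ if $r\geq3$. Finally, the equation $(r-1)3^{-\kappa}+2^{-\kappa}=1$ gives $\kappa-\kappa'=-\log_3(1-2^{-\kappa})$. This is positive and tends to zero as $r\to\infty$.
\end{proof}

\end{document}
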